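# Saturation of the imbalance in the strongly disordered XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time imbalance of the random-field XXZ spin-1/2 chain at arbitrary system size. Simulations at strong disorder $W$ find a slow, size-independent decay with no sign of saturation. We prove that for large $W$ such a decay is present and that it slows down. The imbalance averaged over a time $T$ lies within $(WT)^{-1+O(1/\ln W)}+e^{-c\ln^2W}$ of a plateau, for every system size and all $1\le T\le \exp(W^c)$. A lower bound on the spin autocorrelation shows that the exponent is optimal up to the $O(1/\ln W)$ term. For the Néel state we obtain the exact strong-disorder limit of the decay at times proportional to $W^r$. At $r=2$ it contains an interaction-induced $T^{-1/2}$ tail. The main tool is a bound on the total rotation of eigenvectors. It holds at any disorder strength and shows that the autocorrelation of a finite chain saturates on the scale of the Heisenberg time. No assumption on level statistics is made. The results for large systems concern finite times and do not decide the existence of a localized phase.

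## I. Introduction

An isolated quantum many-body system prepared far from equilibrium normally forgets its initial state. Strong disorder may prevent this, a phenomenon known as many-body localization (MBL) [1,2]. The standard experimental test follows the imbalance, the surviving contrast of an initial density wave [3]. In an MBL phase it should settle at a nonzero value.

The stability of MBL has been disputed since Ref. [4], and the imbalance is part of that dispute. Sierant and Zakrzewski [5] simulated the random-field Heisenberg chain with up to 200 sites, for up to several thousand tunneling times. At $W=8$ and $10$, well above the usual estimates of the transition, they found a decay $I(t)\sim t^{-\beta}$ with $\beta$ between $3\cdot10^{-4}$ and $1.1\cdot10^{-3}$. Within errors, the exponent depended neither on system size nor on time. Whether this decay ever slows down was left open; see also the review [6]. Heuristic counting of many-body resonances [7–9] predicts that it does. Correlations should approach a nonzero limit as an inverse power of time, with an exponent that tends to 1 at strong disorder.

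Rigorous work has concentrated on whether memory survives. Imbrie's construction [10] and its recent versions [11,12] give MBL at all times under an unproved assumption on level statistics. Without that assumption, localization is known in fixed low-energy intervals [13] and for chains with heavy-tailed weak links [12]. At arbitrary energy, memory was shown to last for quasi-polynomial times [14]; see also [15]. De Roeck, Giacomin, Huveneers and Prośniak [16] proved that a segment of the chain is fully localized with a probability that falls off only slowly with its length. Survival of memory up to a stretched-exponential time follows readily from their theorem, and we do not claim it as new. To our knowledge, none of these works gives a rate of saturation. Knowing that the imbalance stays near 1 says nothing about a drift as small as that of Ref. [5].

The aim of this work is to control that drift from above and from below, in the model of Ref. [5] and without additional assumptions.

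Section II defines the model and the observables. Section III recalls the criteria of Ref. [5] and treats finite chains at any disorder strength. Section IV gives the rate of saturation in large systems, and Sec. V gives the exact form of the decay from the Néel state. We conclude in Sec. VI. The proofs are in Appendices A–D.

## II. Model and time-averaged observables

We consider the open chain

$$
H=\sum_{k=1}^{L-1}\left(S^x_kS^x_{k+1}+S^y_kS^y_{k+1}+\Delta S^z_kS^z_{k+1}\right)+\sum_{k=1}^Lh_kS^z_k , \tag{1}
$$

with independent fields $h_k$ uniform in $[-W,W]$. The anisotropy $\Delta\in\mathbb R$ is fixed. We write $Z_j=2S^z_j$ and $Z_j(t)=e^{iHt}Z_je^{-iHt}$. The disorder average is $\mathbb E$, and $\mathbb E_j$ is the average over $h_j$ alone.

Resonant bonds produce fast oscillations that mask the slow decay. We remove them with the time average

$$
\bar Z_j(T)=\frac1T\int_0^\infty e^{-t/T}Z_j(t)\,dt . \tag{2}
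$$

The limit $\bar Z_j(\infty)$ is the part of $Z_j$ that is diagonal in energy. For the Néel state $|\sigma\rangle$, with $\sigma_j=(-1)^{j+1}$, the imbalance is

$$
\bar I(T)=\frac1{L-4}\sum_{j=3}^{L-2}\mathbb E\,\sigma_j\langle\sigma|\bar Z_j(T)|\sigma\rangle . \tag{3}
$$

We also use the infinite-temperature autocorrelation of a single sample,

$$
\bar C_j(T)=2^{-L}\,\mathrm{Tr}\big[\bar Z_j(T)Z_j\big]=2^{-L}\sum_{\alpha,\beta}\frac{Z_{\alpha\beta}^2}{1+\omega_{\alpha\beta}^2T^2}. \tag{4}
$$

Here $Z_{\alpha\beta}=\langle\alpha|Z_j|\beta\rangle$ in a real eigenbasis, and $\omega_{\alpha\beta}=E_\alpha-E_\beta$. Note that $\bar C_j$ is nonincreasing in $T$.

Reference [5] extracts a flowing exponent from fits on windows $[t,1.5t]$. Its counterpart for the averaged imbalance is

$$
\beta(T)=\frac{\ln\big[\bar I(T)/\bar I(3T/2)\big]}{\ln(3/2)} . \tag{5}
$$

The letters $c$ and $K$ denote small and large positive constants that depend only on $\Delta$.

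## III. When does the decay stop?

Two signatures of an MBL phase were proposed in Ref. [5]:

- **(A)** the decay exponent falls as $1/L$;
- **(B)** the flowing exponent falls with time, in a way that does not depend on $L$.

Neither was seen at $W=8$ or $10$. Both were motivated by the observation that in small chains the decay ends near the Heisenberg time. We begin with a rigorous form of that observation.

**Theorem 1.** *Let $W,T>0$, $\Delta$, $L$ and $j$ be arbitrary, and let $N=2^L$. For almost all values of the fields $h_k$ with $k\ne j$,*

$$
\mathbb E_j\big\|\bar Z_j(T)-\bar Z_j(\infty)\big\|\le\frac{\pi N^2}{WT}, \tag{6}
$$

$$
0\le\mathbb E_j\big[\bar C_j(T)-\bar C_j(\infty)\big]\le\frac{\pi N}{4WT}, \tag{7}
$$

$$
\mathbb E_j\big[1-\sigma_j\langle\sigma|\bar Z_j(\infty)|\sigma\rangle\big]\le\frac{\pi N^2}{2W}. \tag{8}
$$

Up to powers of $L$, the scale $N/W$ in Eq. (7) is the Heisenberg time. General equilibration bounds need information about energy gaps [17], and Theorem 1 needs none.

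The reason is that a small gap affects $Z_j$ only if $Z_j$ couples the two levels. In that case the eigenvectors rotate rapidly as $h_j$ varies, which is what the adiabatic gauge potential measures [18]. In Appendix A we bound the total rotation by counting the zeros of a polynomial.

## IV. Approach to the plateau in large systems

Theorem 1 is useful in a long chain only if the dynamics of $Z_j$ involves few sites. At strong disorder, localized segments on both sides of $j$ act as barriers, as in the rare-region arguments of Refs. [16,19]. A barrier that holds for a time $T$ needs about $\ln T/\ln W$ sites. The factor $N^2$ in Eq. (6) then becomes a small power of $T$.

**Theorem 2.** *There are $c,K,W_0>0$ such that the following holds for $W\ge W_0$, with $T_*=\exp(W^c)$. For every $L$, every site $j$ and all $1\le T\le T_*$,*

$$
\mathbb E\big\|\bar Z_j(T)-\bar Z_j(T_*)\big\|\le(WT)^{-1+K/\ln W}+e^{-c\ln^2W}. \tag{9}
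$$

*The plateau value $I_*=\bar I(T_*)$ satisfies $I_*\ge1-K/W$.*

Equation (9) is an operator-norm bound, so it covers every initial state, including states chosen after the disorder is known. It bounds $|\bar I(T)-I_*|$, and for $1\le T\le 2T_*/3$ it gives

$$
|\beta(T)|\le K'\left[(WT)^{-1+K/\ln W}+e^{-c\ln^2W}\right] \tag{10}
$$

with a constant $K'$, uniformly in $L$. This establishes criterion (B) at strong disorder, down to a level smaller than any power of $1/W$.

For $WT\le e^{c\ln^2W}$ the first term of Eq. (9) dominates. In this range we also have a lower bound.

**Theorem 3.** *The constants in Theorem 2 can be chosen so that the following also holds. If $T\ge1$, $WT\le e^{c\ln^2W}$, and $j$ is at least $K\ln(WT)/\ln W$ sites from both ends, then*

$$
\mathbb E\big[\bar C_j(T)-\bar C_j(T_*)\big]\ge W^{-1}(WT)^{-1-K/\ln W}. \tag{11}
$$

At fixed large $W$, the autocorrelation thus approaches its plateau between two power laws whose exponents are $1+O(1/\ln W)$. This is the behavior predicted in Refs. [7–9].

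## V. Form of the slow decay from the Néel state

For the imbalance itself, the leading term at strong disorder can be found exactly. Few-site resonances were used in Ref. [20] to describe long-time values. Here we need their time dependence, together with a proof that everything else is negligible. Let

$$
g(x)=1-\frac{x}{\sqrt{1+x^2}} .
$$

**Theorem 4.** *Fix an integer $r\ge1$ and $\tau>0$. As $W$ and $L$ tend to infinity in any manner,*

$$
W^{r+1}\big[\bar I(\tau W^r)-I_*\big]\longrightarrow\Phi_r(\tau)\in[0,\infty). \tag{12}
$$

*For every even $r$, the function $\Phi_r$ is positive and strictly decreasing. Moreover $\Phi_1=0$, and*

$$
\Phi_2(\tau)=\frac\pi8\int_{[-1,1]^3}m_A\,g(\tau m_A)\,d^3u+\frac\pi2\int_0^2(2-y)^2\,m_B\,g(\tau m_B)\,dy, \tag{13}
$$

$$
m_A=\frac1{4|u_1-u_2||u_1-u_3|},\qquad m_B=\frac{|\Delta|}{2y^2}.
$$

The general expression for $\Phi_r$ is Eq. (D4). For even $r$, Theorem 4 gives

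$$
W^{r+1}\beta(\tau W^r)\longrightarrow\frac{\Phi_r(\tau)-\Phi_r(3\tau/2)}{\ln(3/2)}>0 . \tag{14}
$$

At these times the exponent is therefore positive for all sufficiently large $W$, and it does not vanish as $L\to\infty$. Criterion (A) fails although criterion (B) holds. The upper bound (10) is attained up to a constant factor.

The first term of Eq. (13) describes tunneling of one particle across three bonds. It is present for free fermions and grows only as $\ln^2(1/\tau)$ at small $\tau$. The second term describes the joint exchange $\uparrow\downarrow\uparrow\downarrow\;\to\;\downarrow\uparrow\downarrow\uparrow$. Its two orderings cancel at $\Delta=0$, a mechanism familiar from Refs. [2,21].

For $\Delta\ne0$ the second term dominates at small $\tau$. Substitute $s=\sqrt{|\Delta|\tau/2}\,/y$ and use $\int_0^\infty g(s^2)\,ds=\Gamma(3/4)^2/\sqrt\pi$. This gives

$$
\Phi_2(\tau)\simeq\sqrt{2\pi}\,\Gamma(3/4)^2\sqrt{|\Delta|/\tau},\qquad\tau\to0 . \tag{15}
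$$

In the original variables,

$$
\bar I(T)-I_*\simeq3.76\,\frac{\sqrt{|\Delta|}}{W^2\sqrt T},
$$

where $W\to\infty$ is taken before $T/W^2\to0$. Interactions thus produce a long tail that is absent in the Anderson insulator. Since the tail sits on a plateau near 1, a power-law fit to the whole imbalance returns a very small, size-independent exponent.

## VI. Conclusions

We have shown that at strong disorder the imbalance of the XXZ chain decays on arbitrarily high polynomial time scales, with a positive exponent that survives the thermodynamic limit. The same exponent falls roughly as $1/(WT)$, and the imbalance then remains on a plateau until a stretched-exponential time. A slow, size-independent decay in a fixed time window is therefore compatible with saturation.

The results have three limitations. First, the constants in Theorems 2 and 3 are not explicit, so we make no quantitative claim about $W=8$ or $10$. Second, Eq. (9) permits a residual drift of order $e^{-c\ln^2W}$ and says nothing beyond $T_*$, so it does not prove an MBL phase. Third, the method varies one field independently of the others and does not apply to the quasiperiodic chains of Ref. [5].

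## Appendix A: Rotation of eigenvectors

Let $H(h)=H_0+hS$ be a family of real symmetric $N\times N$ matrices. By Rellich's theorem [22], it has real-analytic eigenvalues $E_\alpha(h)$ and real-analytic orthonormal eigenvectors $|\alpha(h)\rangle$ for $h\in\mathbb R$. A prime denotes $d/dh$. Define $\rho(h)=\sum_\alpha\|\alpha'(h)\|$.

**Lemma 1.** *If $H(h)$ has simple spectrum for some $h$, then*

$$
\int_{\mathbb R}\rho(h)\,dh\le\frac{\pi}{2}N(N-1).
$$

*Proof.* For a real unit vector $v$, consider the Krylov determinant

$$
Q_v(h)=\det\big[v,Hv,\dots,H^{N-1}v\big]=\pm\prod_\alpha\langle\alpha|v\rangle\prod_{\alpha<\beta}(E_\beta-E_\alpha).
$$

The second form is the Vandermonde formula in the eigenbasis. The first form shows that $Q_v$ is a polynomial of degree at most $N(N-1)/2$. By the hypothesis it is not identically zero for almost every $v$.

All factors on the right are analytic. Hence the number of pairs $(\alpha,h)$ with $\langle\alpha(h)|v\rangle=0$ is at most $N(N-1)/2$.

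Crofton's formula [23] states that the length of a smooth curve on the unit sphere is $\pi$ times the mean number of its intersections with $v^\perp$, for $v$ uniform on the sphere. Apply it to each curve $h\mapsto|\alpha(h)\rangle$ and sum over $\alpha$. ∎

*Proof of Theorem 1.* The discriminant of $H$ is a polynomial in the fields. It is not identically zero, since the spectrum is simple for $h_k=\lambda2^k$ with $\lambda$ large. So for almost all values of the other fields, Lemma 1 applies with $h=h_j$ and $S=Z_j/2$, and the spectrum is simple for all but finitely many $h_j$. In particular,

$$
\mathbb E_j\,\rho\le\frac{\pi N^2}{4W}. \tag{A1}
$$

Let $A=\sum_\alpha|\alpha'\rangle\langle\alpha|$. This matrix is antisymmetric, and $\|A\|\le\rho$. Differentiating the spectral decomposition of $H$ gives

$$
Z_j-\bar Z_j(\infty)=2[A,H],\qquad |Z_{\alpha\beta}|=2|\omega_{\alpha\beta}|\,|\langle\beta|\alpha'\rangle|\quad(\alpha\ne\beta). \tag{A2}
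$$

Consequently $Z_j(t)-\bar Z_j(\infty)=2i\,dA(t)/dt$, where $A(t)=e^{iHt}Ae^{-iHt}$. Integrating by parts in Eq. (2),

$$
\|\bar Z_j(T)-\bar Z_j(\infty)\|\le4\rho/T .
$$

With Eq. (A1) this proves Eq. (6).

For Eq. (7), use $1+\omega^2T^2\ge2|\omega|T$, Eq. (A2), the Cauchy–Schwarz inequality and $\sum_\beta Z_{\alpha\beta}^2=1$:

$$
0\le\bar C_j(T)-\bar C_j(\infty)\le\frac1{NT}\sum_{\alpha\ne\beta}|Z_{\alpha\beta}|\,|\langle\beta|\alpha'\rangle|\le\frac\rho{NT}.
$$

For Eq. (8), note that $\langle\sigma|\alpha\rangle^2\le(1+\sigma_jZ_{\alpha\alpha})/2$. Therefore

$$
1-\sigma_j\langle\sigma|\bar Z_j(\infty)|\sigma\rangle\le\frac12\sum_\alpha(1-Z_{\alpha\alpha}^2)=\frac12\sum_{\alpha\ne\beta}Z_{\alpha\beta}^2\le\|[H,Z_j]\|\,\rho\le2\rho .
$$

The next-to-last step uses Eq. (A2) and $|\omega_{\alpha\beta}Z_{\alpha\beta}|=|\langle\beta|[H,Z_j]|\alpha\rangle|$. Averaging with Eq. (A1) proves both claims. ∎

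## Appendix B: Barriers and the plateau

### 1. Localized segments

We use Theorem 1 of Ref. [16] in the following form. On $\ell$ sites, let

$$
G=\sum_k\theta_kZ_k+\sum_k\kappa_kZ_kZ_{k+1}+\sum_J(\gamma/2)^{|J|}X_J .
$$

The $\theta_k$ are independent and uniform in $[0,1]$, and $|\kappa_k|<1$. Each $X_J$ is Hermitian, is supported on the interval $J$, and has norm at most 1.

*There are $\gamma_0,c_1,c_2>0$ such that, for $\gamma<\gamma_0$, the following holds with probability at least $\exp(-\gamma^{c_2}\ell)$. There is a unitary $U$ that makes $U^\dagger GU$ diagonal in the $Z$ basis, and every operator $O$ supported on an interval $J$ satisfies*

$$
U^\dagger OU=\sum_{n\ge0}O_n,\qquad\|O_n\|\le\gamma^{c_1n}\|O\|, \tag{B1}
$$

*with $O_n$ supported within distance $n$ of $J$.*

Adding $W\sum_kS_k^z$ to $H$ does not change $Z_j(t)$. After this shift, the Hamiltonian of a block, divided by $W$, has the form $G$ with $\kappa_k=\Delta/4W$ and $\gamma^2=2/W$. Call the block *good* if Eq. (B1) holds for it. This event depends only on the fields in the block.

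A superscript $\Lambda$ will denote evolution with the chain restricted to an interval $\Lambda$.

**Lemma 2.** *There are $K_0\in4\mathbb N$ and $c_0>0$ such that the following holds for large $W$. Let $b$ be an integer with $1\le b\le W^{c_0}$, and put $\ell=K_0b$ and $p=W^{-c_0}$. There is an interval $\Lambda\ni j$, determined by the fields other than $h_j$, such that*

$$
\|\bar Z_j(T)-\bar Z_j^\Lambda(T)\|\le W^{-b-2}\qquad\text{for }T\le W^b, \tag{B2}
$$

$$
|\Lambda|\le1+(2+n_++n_-)\ell . \tag{B3}
$$

*Here $n_\pm$ are independent nonnegative integers with $\mathbb P(n_\pm\ge n)\le p^n$. If $n_+=n_-=0$ and $\Lambda_0=[j-\ell,j+\ell]$ lies in the chain, then $\Lambda=\Lambda_0$.*

*Proof.* Divide the sites on each side of $j$ into consecutive blocks of length $\ell$. A block is bad with probability at most $\gamma^{c_2}\ell$. This is at most $p$ for large $W$ if $c_0=\min(c_2/5,1/2)$. Extend $\Lambda$ on each side through the first good block, or to the end of the chain if there is none. Let $n_\pm$ count the bad blocks passed. This gives all claims except Eq. (B2).

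Let $B$ be the first good block on the right, and write

$$
H=H_{\rm l}+V_{\rm l}+H_B+V_{\rm r}+H_{\rm r},
$$

where $V_{\rm l}$ and $V_{\rm r}$ are the bonds leaving $B$. Conjugate by the unitary $U$ of this block. It commutes with $H_{\rm l}$, $H_{\rm r}$ and $Z_j$.

Since $U^\dagger H_BU$ is diagonal, it is the sum of the diagonal parts of the conjugated local terms. Taking diagonal or Hermitian parts does not increase norms or supports. Truncate Eq. (B1) to $n<\ell/4$ in these terms and in $V_{\rm l}$ and $V_{\rm r}$. The total remainder has norm at most $K\ell W\gamma^{c_1\ell/4}$. If $c_1K_0\ge112$, this is below $W^{-2b-2}/8$ for large $W$.

After truncation, $V_{\rm l}$ reaches only the first quarter of $B$, and $V_{\rm r}$ only the last. Each diagonal term covers at most $\ell/2$ sites, so none touches both quarters. Let $Y_{\rm l}$ be the sum of $H_{\rm l}$, the truncated $V_{\rm l}$, and the diagonal terms touching the first quarter. Let $Y_{\rm r}$ be the rest of the truncated Hamiltonian. Then $Y_{\rm r}$ commutes with both $Y_{\rm l}$ and $Z_j$, so the truncated evolution of $Z_j$ is generated by $Y_{\rm l}$ alone.

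The same $Y_{\rm l}$ arises for the chain cut just after $B$. By Duhamel's formula, cutting changes $Z_j(t)$ by at most $W^{-2b-2}|t|/2$. Repeat the argument on the left and average over time to obtain Eq. (B2). ∎

### 2. Proof of Theorem 2

Put $N=2^{|\Lambda|}$, $a=c_0/(2K_0\ln4)$ and $s_b=\min(1,a\ln W/b)$. Then $4^{\ell s_b}p\le W^{-c_0/2}\le1/2$. Summing the geometric tails in Eq. (B3) gives

$$
\mathbb E\,N^{2s_b}\le4\,(4\cdot16^\ell)^{s_b}. \tag{B4}
$$

Let $W^{b-1}\le T\le T'\le W^b$. Because $\Lambda$ does not depend on $h_j$, Eq. (6) applies to the chain $\Lambda$ and gives

$$
\mathbb E_j\|\bar Z^\Lambda_j(T)-\bar Z_j^\Lambda(T')\|\le2\min\Big(1,\frac{\pi N^2}{WT}\Big)\le2\Big(\frac{\pi N^2}{WT}\Big)^{s_b}.
$$

Combine this with Eqs. (B2) and (B4). For a constant $K_1$,

$$
\mathbb E\|\bar Z_j(T)-\bar Z_j(T')\|\le2W^{-b-2}+8\Big(\frac{e^{K_1b}}{WT}\Big)^{s_b}.
$$

If $b\le a\ln W$, the right side is at most $10e^{K_1b}/(WT)$. If $b>a\ln W$, it is at most $10e^{-(a/2)\ln^2W}$, because $WT\ge W^b$ and $e^{K_1}\le W^{1/2}$ for large $W$.

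Now take $c\le\min(c_0,a/4)$ and $W^{b_0-1}\le T<W^{b_0}$. Connect $T$ to $T_*$ through the successive powers of $W$ between them. The steps with $b\le a\ln W$ contribute at most

$$
\frac{10e^{K_1b_0}}{WT}+10\sum_{b>b_0}\Big(\frac{e^{K_1}}W\Big)^b\le\frac{30e^{2K_1b_0}}{WT}\le(WT)^{-1+K/\ln W},
$$

since $1\le b_0\le\ln(WT)/\ln W$. There are at most $W^{c_0}$ other steps, and they contribute at most $e^{-c\ln^2W}$. This proves Eq. (9).

For the plateau value take $b=1$, so that $\mathbb E N^2=O(1)$. Equations (9), (B2) and (6) at $T=1$ give $\mathbb E\|\bar Z_j(T_*)-\bar Z_j^\Lambda(\infty)\|=O(1/W)$. Equation (8) on $\Lambda$ then yields $I_*\ge1-K/W$. ∎

## Appendix C: Lower bound on the autocorrelation

We prove Theorem 3 by exhibiting a one-particle resonance between two barriers.

Let $r=\max(1,\lceil\ln T/\ln W\rceil)$. Then $T\le W^r\le WT$ and $r\le c\ln W$. Apply Lemma 2 with $b=r+1$, and put $k_0=j+r+1$. Let $\mathcal E$ be the event that

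- $n_+=n_-=0$;
- $|h_{k_0}|\le W/8$;
- $|h_k|\ge W/2$ for all $k\in\Lambda_0\setminus\{j,k_0\}$.

This event does not involve $h_j$. For small $c$,

$$
\mathbb P(\mathcal E)\ge4^{-\ell}/4-2p\ge4^{-\ell}/8=e^{-O(r)} .
$$

By monotonicity, $\bar C_j(T)-\bar C_j(T_*)\ge\bar C_j(W^r)-\bar C_j(W^{r+1})\ge0$ in every sample. We may therefore discard the complement of $\mathcal E$. On $\mathcal E$, Eqs. (B2) and (7) give

$$
\mathbb E_j\big[\bar C_j(W^r)-\bar C_j(W^{r+1})\big]\ge\mathbb E_j\big[\bar C^{\Lambda_0}_j(W^r)-\bar C^{\Lambda_0}_j(\infty)\big]-e^{O(r)}W^{-r-2}. \tag{C1}
$$

All terms of Eq. (4) are nonnegative. We keep a single pair of states from the sector of $\Lambda_0$ with one up spin. Up to a constant, the Hamiltonian in this sector has hopping $1/2$ and potential $v_k$, equal to $h_k-\Delta$ in the interior and $h_k-\Delta/2$ at the ends. For distinct eigenvectors, $Z_{\alpha\beta}=2\alpha(j)\beta(j)$.

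Delete site $j$, and let $\lambda_n,\varphi_n$ be the eigenvalues and eigenvectors of the two remaining pieces. Put $w_n=\varphi_n(j\pm1)^2/4$, using the neighbor of $j$ in the relevant piece. By the Schur complement formula, each solution of

$$
v_j=F(E),\qquad F(E)=E-\sum_n\frac{w_n}{E-\lambda_n},
$$

is an eigenvalue, and its eigenvector has $\alpha(j)^2=1/F'(E)$.

On $\mathcal E$, exactly one $\lambda_n$, say $\lambda$, has modulus at most $W/8+O(1)$. All others have modulus at least $W/2-O(1)$. The eigenvector $\varphi$ of $\lambda$ satisfies $|\varphi(k_0)|\ge1/2$ and the recursion

$$
\varphi(k+1)=2(\lambda-v_k)\varphi(k)-\varphi(k-1),\qquad\varphi(j)=0 .
$$

By induction, $W/4\le|\varphi(k+1)/\varphi(k)|\le4W$ for $j<k<k_0$. The corresponding residue $w$ therefore obeys

$$
\tfrac14(4W)^{-r}\le\sqrt w\le\tfrac12(4/W)^r .
$$

Write $F(E)=F_0(E)-w/(E-\lambda)$. For $|E-\lambda|\le2\sqrt w$ we have $1\le F_0'\le2$. The condition $|v_j-F_0(\lambda)|\le\sqrt w$ selects an interval of $h_j$ of length $2\sqrt w$ inside $[-W,W]$.

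For such $h_j$, the intermediate value theorem gives one solution on each side of $\lambda$, with $\sqrt w/4<|E-\lambda|<2\sqrt w$. At both solutions $F'\le18$. This pair has $Z_{\alpha\beta}^2\ge1/81$ and $|\omega_{\alpha\beta}|\le4\sqrt w$. The first term on the right of Eq. (C1) is thus at least

$$
2^{-2\ell-1}\,\frac{\sqrt w}{W}\,\frac{1}{81\,(1+16wW^{2r})}\ge e^{-O(r)}W^{-r-1}.
$$

For small $c$, this is at least twice the error term in Eq. (C1). Multiplying by $\mathbb P(\mathcal E)$ and using $W^r\le WT$ gives Eq. (11). ∎

## Appendix D: The strong-disorder limit

We prove Theorem 4. Throughout, $T=\tau W^r$, and constants may depend on $r$ and $\tau$.

### 1. Reduction to a fixed interval

Apply Lemma 2 with $b=r+1$, so that $\ell$ is fixed. By Eq. (9), the sites within distance $\ell$ of an end contribute $O(W^{-r-1}/L)$ to $\bar I(T)-I_*$, which is negligible. For any other site define

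$$
f_\Lambda=\sigma_j\langle\sigma|\bar Z_j^\Lambda(T)-\bar Z^\Lambda_j(\infty)|\sigma\rangle .
$$

Put $T'=W^{r+1}$. By Eqs. (9), (B2), (6) and (B4), each of the differences

$$
\bar Z_j(T_*)-\bar Z_j(T'),\quad\bar Z_j(T')-\bar Z_j^\Lambda(T'),\quad\bar Z_j^\Lambda(T')-\bar Z_j^\Lambda(\infty),\quad\bar Z_j(T)-\bar Z_j^\Lambda(T)
$$

has mean norm $O(W^{-r-2})$. The event $\Lambda\ne\Lambda_0$ does not involve $h_j$, so Eqs. (6) and (B3) give $\mathbb E|f_\Lambda-f_{\Lambda_0}|=O(pW^{-r-1})$.

It remains to find the limit of $W^{r+1}\mathbb Ef$, where $f=f_{\Lambda_0}$. By translation and spin-flip symmetry, $\mathbb Ef$ does not depend on $j$.

Write $h_k=Wu_k$ and $\epsilon=1/W$. On $\Lambda_0$ we have $H/W=D+\epsilon V$, where $D=\sum_ku_kS^z_k$ and $V$ is the Hamiltonian without fields. Let $\mathbb E'$ average over the $u_k$ with $k\ne j$. Then

$$
W^{r+1}\mathbb Ef=\frac1{2\tau}\,\mathbb E'\Big[T\int_{-W}^Wf\,dh_j\Big]. \tag{D1}
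$$

By Eq. (6), the bracket is bounded uniformly in $W$ and in the other fields. Dominated convergence therefore allows us to take the limit at fixed $u_k$, $k\ne j$. We may assume that these numbers, together with 1, are linearly independent over the rationals. Constants below may depend on them.

### 2. Isolated crossings

Work in the magnetization sector of $\sigma$. Since all matrices are real,

$$
f=\sum_{\alpha\ne\beta}\frac{\sigma_j\langle\sigma|\alpha\rangle Z_{\alpha\beta}\langle\beta|\sigma\rangle}{1+\omega_{\alpha\beta}^2T^2}. \tag{D2}
$$

Two configurations with the same spin at $j$ never have the same value of $D$. Two configurations $\eta,\eta'$ with $\eta_j=-\eta'_j=\sigma_j$ cross at a single point $u_j=u_*\ne\pm1$. In particular, no level of $D$ is more than doubly degenerate.

Around each crossing in $(-1,1)$, choose a small window, independent of $W$, in which the pair stays separated from all other levels. Apart from these pairs in their windows, all frequencies are at least a constant times $W$. Those terms contribute $O(1/(WT))$ to the bracket in Eq. (D1).

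Within a window, let $P$ project on the span of $\eta$ and $\eta'$. The direct rotation [22,24] from $P$ to the perturbed spectral projector is real, analytic in $(u_j,\epsilon)$, and equal to $1+O(\epsilon)$. It brings $H/W$ on the pair to the form

$$
\text{const}+\frac12\begin{pmatrix}d&v\\v&-d\end{pmatrix},\qquad d=\sigma_j(u_j-u_*)+O(\epsilon),\quad v=O(\epsilon).
$$

These estimates also hold after differentiation in $u_j$. We may thus use $y=TWd$ as the integration variable, with $|dy|=T\,dh_j\,[1+O(\epsilon)]$. Put $X=TWv$. Then $\omega^2T^2=X^2+y^2$, and the pair contributes to Eq. (D2)

$$
\frac{1}{1+X^2+y^2}\left[\frac{X^2}{X^2+y^2}\,\mathbf 1_{\eta=\sigma}+O(\epsilon)\right]. \tag{D3}
$$

This is dominated by a multiple of $1/(1+y^2)$. Only crossings of $\sigma$ itself with some $\sigma'$ survive the limit.

For such a crossing, let $M=W|v|$ at $d=0$. Up to a factor $1+O(\epsilon)$, this is the minimal splitting of the pair. By the implicit function theorem, $M$ is the modulus of an analytic function of $\epsilon$. Hence

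$$
m=\lim_{W\to\infty}W^rM\in[0,\infty]
$$

exists. Since $X(y)=X(0)+O(\epsilon|y|)$, we have $|X|\to\tau m$ at each fixed $y$. Also,

$$
\int_{\mathbb R}\frac{X^2\,dy}{(X^2+y^2)(1+X^2+y^2)}=\pi|X|\,g(|X|),
$$

and the integral of Eq. (D3) tends to zero if $m=\infty$. Equation (D1) therefore converges to

$$
\Phi_r(\tau)=\frac\pi2\sum_{\sigma':\,\sigma'_j=-\sigma_j}\mathbb E'\big[\mathbf 1_{|u_*|<1}\,m\,g(\tau m)\big]=\pi\sum_{\sigma':\,\sigma'_j=-\sigma_j}\mathbb E\big[\delta(D_\sigma-D_{\sigma'})\,m\,g(\tau m)\big]. \tag{D4}
$$

The sum is finite, and $mg(\tau m)$ is read as zero when $m=\infty$. Every term is nonnegative and nonincreasing in $\tau$.

### 3. The amplitudes

At $d=0$ we have $h_j=Wu_*+x$ with $x=O(1)$. Absorb $xS_j^z$ into $V$, evaluate $D$ at $u_j=u_*$, and put $R=(1-P)/(D_\sigma-D)$. Then $M=2|\langle\sigma'|H_{\rm eff}|\sigma\rangle|$, where $H_{\rm eff}$ is the Schrieffer–Wolff series [24]

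$$
H_{\rm eff}=PVP+\epsilon PVRVP+\epsilon^2\Big(PVRVRVP-\tfrac12\{PVR^2VP,PVP\}\Big)+\dots \tag{D5}
$$

The term of order $\epsilon^{n-1}$ contains $n$ factors of $V$. If at least $\nu$ hops are needed to pass from $\sigma$ to $\sigma'$, then

$$
M=W^{1-\nu}\big[m_0+O(\epsilon)\big].
$$

The coefficient $m_0$ involves only hopping. We can therefore find it at $\Delta=0$, where the chain maps to free fermions.

*Two flipped spins.* Suppose that $\sigma$ and $\sigma'$ differ only at $j$ and at one site a distance $\nu$ away. For the Néel state this is possible for every odd $\nu$. The splitting at $\Delta=0$ is that of two one-particle levels joined by a unique shortest path. Hence

$$
m_0=2^{1-\nu}\prod_k|u_j-u_k|^{-1}, \tag{D6}
$$

where the product runs over the $\nu-1$ sites in between. For even $r$, the choice $\nu=r+1$ gives $0<m<\infty$. This term of Eq. (D4) is positive and strictly decreasing, and so is $\Phi_r$.

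*Four or more flipped spins.* In this case the $u_k$ are all distinct at the crossing, so the one-particle levels are simple. At $\Delta=0$ the two many-body energies are sums of these levels and cross exactly. Hence $m_0=0$.

*The cases $r=1,2$.* Crossings with $\nu=1$ have $m=\infty$ and do not contribute. Starting from the Néel state, $\nu=2$ means an exchange on two disjoint bonds, so $m_0=0$ and $M=O(W^{-2})$. Crossings with $\nu\ge3$ also have $M=O(W^{-2})$. This proves $\Phi_1=0$.

For $r=2$, crossings with $\nu\ge4$ have $m=0$. Those with $\nu=3$ contribute only through Eq. (D6), which gives $m_A$. Two such crossings involve site $j$. Each carries the measure $d^3u/16$ on $[-1,1]^3$, and together they give the first term of Eq. (13).

For $\nu=2$ there are two intermediate configurations, $\eta_1$ and $\eta_2$. Their values of $R$ are $\pm1/y$, where $y$ now denotes the difference of the $u_k$ across either bond. The second-order terms of Eq. (D5) cancel. With $e_\eta=\langle\eta|V|\eta\rangle$, the third-order term gives

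$$
\langle\sigma'|H_{\rm eff}|\sigma\rangle=\epsilon^2\,\frac{e_{\eta_1}+e_{\eta_2}-e_\sigma-e_{\sigma'}}{4y^2}+O(\epsilon^3).
$$

The numerator vanishes unless an Ising coupling joins the two bonds. That coupling equals $\Delta/4$ in $\eta_1$ and $\eta_2$, and $-\Delta/4$ in $\sigma$ and $\sigma'$. The numerator is then $\Delta$, and $m=m_B$.

Four such crossings involve site $j$. The difference of the $u_k$ across a bond has density $(2-|y|)/4$, so each crossing carries the measure $(2-|y|)^2dy/16$ on $[-2,2]$. Inserting this in Eq. (D4) gives the second term of Eq. (13). ∎
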